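# A short proof of local well-posedness for the incompressible plasma–vacuum interface problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xin proved that the plasma–vacuum problem of ideal incompressible MHD is locally well posed for general interfaces, with surface tension or with non-collinear magnetic fields. We give a short proof of both theorems from classical linear elliptic and transport theory. With surface tension we also obtain uniqueness and continuous dependence in $H^3$.

## 1. Introduction

A closed surface $\Gamma_t$ divides a vessel $\Omega$ into a plasma region $\Omega_t^+$ and a vacuum region $\Omega_t^-$. Let $N$ be its unit normal pointing into the vacuum, $\theta$ its normal speed and $\kappa=\operatorname{div}_\Gamma N$. Let $\tilde N$ be the outer normal of the wall. From the velocity $v$ and the magnetic field $h$ form $z^\pm=v\pm h$ and $D_\pm=\partial_t+z^\pm\cdot\nabla$. The equations are
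$$
D_\mp z^\pm+\nabla p=0,\quad \operatorname{div}z^\pm=0\ \text{ in }\Omega_t^+,\qquad z^\pm\cdot N=\theta,\quad p=\alpha^2\kappa+\tfrac12|\hat h|^2\ \text{ on }\Gamma_t,\tag{1}
$$
$$
\operatorname{div}\hat h=0,\quad \operatorname{curl}\hat h=0\ \text{ in }\Omega_t^-,\qquad \hat h\cdot N=0\ \text{ on }\Gamma_t,\qquad \tilde N\times\hat h=J\ \text{ on the wall}.\tag{2}
$$
If the wall is disconnected, we normalize $\hat h$ to have zero flux through each component. The electric field does not act back on (1)–(2). It is recovered afterwards: $\partial_t\hat h$ is solenoidal with zero fluxes, so it equals $-\operatorname{curl}\hat E$ for a solenoidal $\hat E$ tangent to the wall [1].

Throughout, $k$ is an integer, $s=3k/2$, and $C_t$ denotes continuity in time. Surfaces are measured by height functions, and fields after pull-back to a fixed domain (§3.1). The equations hold in distributions, with $p(t)\in H^1$.

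**Theorem 1.** *Let $\alpha=1$ and $k\ge2$. Let $\Omega\subset\mathbb R^3$ be a bounded simply connected domain with $H^{s+1}$ boundary. Let $J\in C_tH^{s-1/2}\cap C^1_tH^{s-3/2}$ be a divergence-free tangential field on $\partial\Omega$. Let $\Omega_0^+\Subset\Omega$ be a domain with $H^{s+1}$ boundary $\Gamma_0$ such that $\Omega_0^-$ is simply connected. Let $v_0,h_0\in H^s(\Omega_0^+)$ be solenoidal, with $h_0\cdot N=0$.*

*Then on some interval $[0,T]$, problem (1)–(2) has a unique solution with*
$$\Gamma\in C_tH^{s+1},\qquad v,h,\hat h\in C_tH^s .$$
*The same $T$ works for nearby data, and the solution depends continuously on the initial data in these norms. The same holds for the one-phase problem ($\hat h=0$) in a bounded domain of any topology.*

**Theorem 2.** *Let $\alpha=0$, $k\ge3$ and $\Omega=\mathbb T^2\times(-1,1)$. Let $\Gamma_0\subset\Omega$ be an $H^{s+1/2}$ torus, not necessarily a graph, separating the top from the bottom. The plasma lies above it, with $z_3^\pm=0$ on the top. A current $J$ as in Theorem 1 is prescribed on the bottom. Suppose that $v_0,h_0\in H^s$ satisfy the constraints and that $h_0\times\hat h_0\ne0$ everywhere on $\Gamma_0$.*

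*Then existence, uniqueness and continuous dependence hold as in Theorem 1, with $\Gamma\in C_tH^{s+1/2}$. In particular, strict lower bounds on the non-collinearity and on the distance to the walls persist for a short time.*

### Previous results and what is new

These are Theorems 2.1 and 2.3 of Liu and Xin [13], except that there $\Omega_0^+$ is simply connected in Theorem 1, and uniqueness and continuous dependence require $k\ge3$. I know of no other proof in this generality. Their argument builds on Shatah–Zeng [17] and imports several lemmas from [14].

Earlier, Sun–Wang–Zhang [18] treated non-collinear fields for graphs, and Gu–Luo–Zhang [8] treated surface tension with $\hat h=0$ and a flat initial interface. The one-phase problem without surface tension is treated at low regularity in [11, 9]. For the one-phase problem with surface tension, Luo and Yang [15] proved $H^3$ a priori estimates in general domains and listed $H^3$ well-posedness as open. The case $k=2$ of Theorem 1 supplies it. The separate vanishing-surface-tension theorems of [13] are not treated here.

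The main novelty is the proof. We write the interface motion as $\dot u=F$ with $u=(\text{height},\text{speed})$, and use three observations.

1. The linearization of $F$ is elliptic, so a bound on $\dot u$ in a weak norm bounds $u$ in the strong norm. Both $\dot u$ and differences of solutions obey the linearized equation. Hence one linear estimate suffices.
2. In volume coordinates the boundary pressure is a gradient, so its linearization is exactly symmetric. With surface tension, the linear estimate then reduces to integration by parts.
3. Modulo gradients, the interior equations are transport equations, which can be posed on a flat torus.

The proof of Theorem 1 therefore needs no evolution equation for the curvature, no reconstruction of a surface from its curvature, and no div–curl estimates on moving domains. It also needs no commutator estimates, fractional powers or symbol expansion for the Dirichlet–Neumann operator.

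Several ingredients are classical. Time translation and Yosida approximation come from nonlinear semigroup theory [12], and state-dependent norms from [10]. Space regularity is recovered from time derivatives in [6], and for capillary fluids in [16, 5]. The variational structure and smooth dependence on the domain are used in [4]. The height equation appears for graphs in [18]. Deducing strong convergence from an energy identity is Ball's method [3].

### Standard facts

We write $\|\cdot\|_\nu$ and $(\cdot,\cdot)_\nu$ for the norm and inner product of $H^\nu$, and $(\cdot,\cdot)$ for the $L^2$ pairing. "Smooth" means $C^\infty$ in the Fréchet sense, in operator norm for operator-valued maps. Besides traces, liftings and extensions, we use the following facts on smooth compact $d$-manifolds.

**(S1)** If $\rho>d/2$, then $H^\rho\cdot H^\nu\subset H^\nu$ for $0\le\nu\le\rho$, and smooth functions act smoothly on $H^\rho$.

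**(S2)** Let $\rho>d/2+1$ and $1\le\nu\le\rho$, and let $a\in H^\rho$ be symmetric and positive definite. Let $f\in H^1$ be a weak solution with $\operatorname{div}(a\nabla f)\in H^{\nu-1}$. Suppose that on each boundary component it has Dirichlet data in $H^{\nu+1/2}$ or conormal data in $H^{\nu-1/2}$. Then $f\in H^{\nu+1}$.

The textbook induction [7, §6.3], started by interpolation between $H^1$ and $H^2$, proves this. It only needs $\nabla a$ to multiply $H^{\nu-1}$.

**(S3)** On $\mathbb T^d$ let $\Lambda=(1-\Delta)^{1/2}$. For $\rho,\nu$ as in (S2), the Fourier transform and the Sobolev product rule give $\|[\Lambda^\nu,Z]\partial f\|_0\le C\|Z\|_\rho\|f\|_\nu$. Hence $(Z\cdot\partial f,f)_\nu$ extends to $f\in H^\nu$, with bound $C\|Z\|_\rho\|f\|_\nu^2$.

For $Z,g\in C_tH^\rho$ and data in $H^\rho$, the equation $\dot f+Z\cdot\partial f=g$ has a unique solution in $C_tH^\rho$ [2, Ch. 3]. By Friedrichs' lemma, $\frac12\frac d{dt}\|f\|_\rho^2=(g,f)_\rho-(Z\cdot\partial f,f)_\rho$.

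## 2. An abstract well-posedness result

Fix $s\ge3$ and $\ell\in\{1,\frac32\}$. Let $Y\subset X$ be Hilbert spaces with dense compact inclusion, and let $\mathcal J$ be a Hilbert space of parameters. A *state* is $x=(u,m,j)$, where $m=(m^+,m^-)$ is a pair of vector-valued functions on a flat torus $\mathbb T^3$. Put
$$\mathbf Y=Y\times H^s\times\mathcal J,\qquad \mathbf X=X\times H^{s-\ell}\times\mathcal J,$$
and let $\mathcal U\subset\mathbf Y$ be open. Increments are written $x'=(u',m',j')$.

Write $f\in\mathcal S^\nu$ if $f:\mathcal U\to H^\nu$ is smooth and its derivative extends to a smooth map $\mathcal U\to\mathcal L(\mathbf X,H^{\nu-\ell})$.

For a given $C^1$ curve $j(t)$, consider
$$\dot u=F(x),\qquad \dot m^\pm+Z^\mp(x)\cdot\partial m^\pm=g^\pm(x).\tag{3}$$
We drop the signs in this section and assume the following.

**(H1)** $Z,g\in\mathcal S^s$, and $F:\mathcal U\to X$ is smooth with $F'(x)x'=\mathcal A(x)u'+\mathcal C(x)x'$. Here $\mathcal A$ and $\mathcal C$ are smooth with values in $\mathcal L(Y,X)$ and $\mathcal L(\mathbf X,X)$, and $\mathcal A(x)$ is Fredholm of index zero.

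**(H2)** $X$ carries equivalent inner products $G(x)=\langle\cdot,\cdot\rangle_x$, smooth in $x$. The derivative $G'(x)x'$ extends boundedly to $x'\in\mathbf X$, smoothly in $x$.

**(H3)** The form $\langle\mathcal A(x)u',u'\rangle_x$ on $Y$ extends to a bounded quadratic form on $X$, smoothly in $x$.

**Proposition 3.** *Let $x_0=(u_0,m_0,j(0))\in\mathcal U$. There is $T>0$ such that, for all data near $(u_0,m_0)$, system (3) has a unique solution in $C([0,T];\mathcal U)\cap C^1([0,T];\mathbf X)$. It depends continuously on the data in $C([0,T];\mathbf Y)$.*

**Proof.** Shrink $\mathcal U$ to a ball about $x_0$ on which the norms $\|\cdot\|_x$ are uniformly equivalent and the smooth maps above are bounded together with their first two derivatives.

*Step 0: preliminary estimates.* The Fredholm property gives $\|u'\|_Y\le C(\|\mathcal A(x)u'\|_X+\|u'\|_X)$ at $x_0$, hence on a small ball. Let $x_1,x_2\in\mathcal U$ and $x'=x_2-x_1$, and write
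$$F(x_2)-F(x_1)=\int_0^1F'(x_1+\vartheta x')x'\,d\vartheta .$$
Since $F'$ is close to $F'(x_0)$ on a small ball,
$$\|x'\|_{\mathbf Y}\le C\big(\|F(x_2)-F(x_1)\|_X+\|m'\|_s+\|x'\|_{\mathbf X}\big).\tag{4}$$

By (H1) and (H3), $K_x(x')=\langle F'(x)x',u'\rangle_x$ is a bounded quadratic form on $\mathbf X$, smooth in $x$. By (H2), $G(x_1+\vartheta x')-G(x_1)=O(\|x'\|_{\mathbf X})$. Therefore
$$\langle F(x_2)-F(x_1),u'\rangle_{x_1}=K_{x_1}(x')+O(\|x'\|_{\mathbf Y}\|x'\|_{\mathbf X}^2)=O(\|x'\|_{\mathbf X}^2).\tag{5}$$

Minty's argument now shows that
$$x_n,x\in\mathcal U,\quad x_n\to x\text{ in }\mathbf X\quad\Longrightarrow\quad F(x_n)\rightharpoonup F(x)\text{ in }X.\tag{6}$$
Indeed, let $y$ be a weak limit point of $F(x_n)$. Fix $u'\in Y$ and apply (5) with $x_2=x_n$ and $x_1=x-\epsilon(u',0,0)$. In the limit, $\langle y-F(x_1),\epsilon u'\rangle_{x_1}=O(\epsilon^2)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $y=F(x)$.

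*Step 1: approximate solutions.* For small $\tau>0$, (H3) gives $\langle(1-\tau\mathcal A)u',u'\rangle_x\ge\frac12\|u'\|_x^2$. Since the index is zero, $I_\tau=(1-\tau\mathcal A(x))^{-1}$ exists. Its norm is $O(1)$ in $\mathcal L(X)$ and $O(1/\tau)$ in $\mathcal L(X,Y)$. With $u'=I_\tau y$,
$$\langle\mathcal AI_\tau y,y\rangle_x=\langle\mathcal Au',u'\rangle_x-\tau\|\mathcal Au'\|_x^2\le C\|y\|_X^2.\tag{7}$$
Let $S_\tau$ be the Fourier truncation to frequencies at most $1/\tau$. The system
$$\dot u=I_\tau F(x),\qquad \dot m+S_\tau(Z\cdot\partial S_\tau m)=g$$
is an ODE in $Y\times H^s$ whose right side is bounded and Lipschitz on $\mathcal U$. While $x\in\mathcal U$, we have $\|\dot x\|_{\mathbf X}\le C$ uniformly in $\tau$.

Given $\epsilon>0$, choose $y_*\in Y$ and a smooth $m_*$ with $\|F(x_0)-y_*\|_X+\|m_0-m_*\|_s\le\epsilon$. The function $y=F(x)$ satisfies
$$\dot y=\mathcal AI_\tau(y-y_*)+I_\tau\mathcal Ay_*+\mathcal C\dot x .$$
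By (7), (H2) and (S3),
$$\tfrac d{dt}\big(\|y-y_*\|_x^2+\|m-m_*\|_s^2\big)\le C_\epsilon .$$
Together with (4), this gives
$$\|x(t)-x_0\|_{\mathbf Y}\le C\big(\|x(0)-x_0\|_{\mathbf Y}+\epsilon\big)+C_\epsilon\sqrt t.\tag{8}$$
Both constants are independent of $\tau$, and $C$ is independent of $\epsilon$. So for data near $x_0$, the approximate solutions stay in the ball of half the radius on a common interval $[0,T]$.

*Step 2: the limit.* By Arzelà–Ascoli, a subsequence converges in $C([0,T];\mathbf X)$ as $\tau\to0$, and weakly in $\mathbf Y$ at each time. The limit is Lipschitz in $\mathbf X$ and satisfies (8). The equation for $m$ passes to the limit because $Z$ and $g$ are Lipschitz from the $\mathbf X$-norm to $H^{s-\ell}$.

The error $\dot u-F(x)=\tau\mathcal A\dot u$ is bounded in $X$. For fixed $u'\in Y$, polarizing (H3) gives
$$\langle\tau\mathcal A\dot u,u'\rangle_x=-\tau\langle\dot u,\mathcal Au'\rangle_x+O(\tau)=O(\tau).$$
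The inner products converge in norm, so the error tends weakly to zero. By (6), the limit solves (3).

*Step 3: uniqueness and continuity in time.* Let $x_1,x_2$ be solutions in $\mathcal U$ that are Lipschitz in $\mathbf X$. Their difference satisfies
$$\dot m'+Z(x_1)\cdot\partial m'=g(x_2)-g(x_1)-\big(Z(x_2)-Z(x_1)\big)\cdot\partial m_2,$$
whose right side is $O(\|x'\|_{\mathbf X})$ in $H^{s-\ell}$. With (5), (H2) and (S3), we get $\big|\frac d{dt}(\|u'\|_{x_1}^2+\|m'\|_{s-\ell}^2)\big|\le C\|x'\|_{\mathbf X}^2$. Hence
$$\|x'(t)\|_{\mathbf X}\le C\|x'(t_0)\|_{\mathbf X}\qquad(t,t_0\in[0,T]).\tag{9}$$
This proves uniqueness.

By (8), the solution starting at $x_0$ is continuous in $\mathbf Y$ at $t=0$. The hypotheses hold at every point of $\mathcal U$ and are invariant under time reversal. We may therefore restart at any $x(t_0)$, in either direction. By (9), every solution lies in $C_t\mathbf Y$, and by (3) it lies in $C^1_t\mathbf X$.

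*Step 4: continuous dependence.* Let $u^\epsilon=(u(t+\epsilon)-u(t))/\epsilon$. By (5), $\langle\dot u^\epsilon,u^\epsilon\rangle_x\to K_x(\dot x)$ uniformly. Thus
$$\tfrac d{dt}\|F(x)\|_x^2=2K_x(\dot x)+(G'(x)\dot x)\big(F(x),F(x)\big).$$
Put $E(x)=\|F(x)\|_x^2+\|m\|_s^2$. Substituting $\dot x$ from (3) and using (S3), we obtain
$$\tfrac d{dt}E(x)=\mathcal R(t,x),$$
where $\mathcal R$ and its first two $x$-derivatives are bounded on $\mathcal U$.

Let $x_n(0)\to x(0)$ in $\mathbf Y$. By (9), $x_n\to x$ uniformly in $\mathbf X$, hence weakly in $\mathbf Y$ at each time. Put $\omega(t)=\limsup_n\|x_n(t)-x(t)\|_{\mathbf Y}^2$, and let $t_n\to t$. Expanding the squares and using (6) and then (4),
$$
\begin{aligned}
E(x_n(t_n))-E(x(t))&=\|F(x_n(t_n))-F(x(t))\|_{x(t)}^2+\|m_n(t_n)-m(t)\|_s^2+o(1)\\
&\ge C^{-1}\|x_n(t_n)-x(t)\|_{\mathbf Y}^2+o(1).
\end{aligned}
$$
On the other hand,
$$\mathcal R(t,x_n)-\mathcal R(t,x)=\partial_x\mathcal R(t,x)(x_n-x)+O(\|x_n-x\|_{\mathbf Y}^2),$$
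and the linear term tends to zero by weak convergence. Integrating in time and using Fatou's lemma,
$$\limsup_n\|x_n(t_n)-x(t)\|_{\mathbf Y}^2\le C\int_0^t\omega .$$
Taking $t_n=t$ gives $\omega=0$ by Gronwall's lemma. General $t_n$ then gives uniform convergence. ∎

## 3. Reduction of the problem to (3)

Take $\ell=\frac32$. (Section 5 reuses this section with $\ell=1$.) Put $\rho_0=s-\frac12$ and $\rho_1=\rho_0+\ell$.

### 3.1 Coordinates

Choose a smooth closed surface $\Sigma$, with area measure $d\sigma$, and smooth collar coordinates $(\pi,r)\in\Sigma\times\mathbb R$ in which $\Gamma_0$ is a graph $r=\gamma_0(\pi)$ with $\gamma_0\in H^{\rho_1}$. Let $r$ increase towards the vacuum. Replacing $r$ by the $r$-integral of the Jacobian, we arrange that **the volume element is $d\sigma\,dr$**.

A function $\gamma$ near $\gamma_0$ defines a graph $\Gamma_\gamma$, its parametrization $\iota_\gamma:\Sigma\to\Gamma_\gamma$, and regions $\Omega_\gamma^\pm$. With $n=\nabla(r-\gamma\circ\pi)$, the coarea formula gives
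$$N\,dS=n\,d\sigma.\tag{10}$$

Fix a trace lifting $\mathcal E:H^\nu(\Sigma)\to H^{\nu+1/2}(\Sigma\times\mathbb R)$, $\nu>0$, supported in a layer thinner than the tubular neighbourhood of $\Gamma_0$. Then choose a smooth $\gamma_*$ close to $\gamma_0$ in $H^{\rho_1}$, with associated $\iota_*,N_*,\Gamma_*,\Omega_*^\pm$. Set
$$\Phi_\gamma=\mathrm{id}+\mathcal E(\iota_\gamma-\iota_*),$$
where $\Sigma\times\mathbb R$ is identified locally with space through the normal coordinates of $\Gamma_*$. These coordinates converge in $C^1$ as $\gamma_*\to\gamma_0$. So for $\gamma$ near $\gamma_0$ in $H^{\rho_0}$, the map $\Phi_\gamma$ is $C^1$-close to the identity and takes $\Omega_*^\pm$ diffeomorphically onto $\Omega_\gamma^\pm$. For $\rho\in\{\rho_0,\rho_1\}$, the map $\gamma\mapsto\Phi_\gamma$ is smooth from $H^\rho$ to $H^{\rho+1/2}$.

We identify functions on $\Omega_\gamma^\pm$ and $\Gamma_\gamma$ with their pull-backs by $\Phi_\gamma$ and $\iota_\gamma$. The operators $\nabla,\Delta$ are Eulerian, $\partial$ and $d$ act in the fixed coordinates, and $\bar\nabla$ is the covariant derivative on $\Sigma$.

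### 3.2 Elliptic problems

Since $\Omega$ is simply connected, the components of $\partial\Omega$ are spheres. Hence $J=\tilde N\times\nabla j$ with $j\in C_tH^{s+1/2}\cap C_t^1\mathcal J$, where $\mathcal J=H^{1/2}(\partial\Omega)$.

Since $\Omega_\gamma^-$ is simply connected, (2) says that $\hat h=\nabla\psi$, where $\psi$ minimizes $\frac12\int_{\Omega_\gamma^-}|\nabla\psi|^2$ subject to $\psi-j$ being locally constant on $\partial\Omega$. We normalize one of these constants to zero. Let $W(\gamma,j)$ be the minimum and $Q=\frac12|\nabla\psi|^2$. In the one-phase problem, simply put $Q=0$.

**Lemma 4.** *Let $\rho\in\{\rho_0,\rho_1\}$ and $2\le\nu\le\rho+\frac12$. Let $\gamma$ be near $\gamma_0$ in $H^\rho$.*

*(a) In $\Omega_\gamma^+$ consider the problems*
$$\Delta f=f_1,\quad f|_\Gamma=f_2\qquad\text{and}\qquad\Delta f=f_1+\mathrm{const},\quad n\cdot\nabla f=f_2 .$$
*Their solution operators $H^{\nu-2}\times H^{\nu-1/2}\to H^\nu$ and $H^{\nu-2}\times H^{\nu-3/2}\to H^\nu/\mathbb R$ depend smoothly on $\gamma\in H^\rho$.*

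*(b) For $\chi\in C_c^\infty(\Omega)$, the map $(\gamma,j)\mapsto\chi\psi\in H^{\rho+1/2}$ is smooth. So is $(\gamma,j)\mapsto Q\in H^{\rho-1}(\Sigma)$, and $\partial_\gamma Q$ is symmetric in $L^2(d\sigma)$.*

**Proof.** (a) In the fixed coordinates, $\Delta=(\det\partial\Phi)^{-1}\partial\cdot A\,\partial$, where $A\in H^{\rho-1/2}$ is a smooth function of $\partial\Phi$. By (S1), the operators defining both problems depend smoothly on $\gamma$. At $\gamma_0$ they are invertible, by Lax–Milgram and (S2). Inversion is smooth.

(b) By Lax–Milgram, $\psi$ is smooth with values in $H^1$. It suffices to treat cutoffs equal to one on the layer where $\Phi$ differs from the identity. If all such $\chi\psi$ are smooth into $H^{\nu'}$, then $(1-\Delta)(\chi\psi)$ is smooth into $H^{\nu'-1}$. Moreover $\chi\psi$ has zero Neumann data on a smooth subdomain of $\Omega_*^-$. Arguing as in (a), $\chi\psi$ is smooth into $H^{\min(\nu'+1,\rho+1/2)}$. Now iterate.

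Vary $\gamma$ in a direction $\xi$. The Eulerian variation $\psi'$ lies in $H^1$ and is locally constant on the wall, so $\int\nabla\psi\cdot\nabla\psi'=0$. The transport formula gives $\partial_\gamma W\,\xi=-(Q,\xi)$. Thus $\partial_\gamma Q=-\partial_\gamma^2W$ is symmetric. ∎

Let $\mathcal H$ be harmonic extension into the plasma, and put $\mathcal Nf=n\cdot\nabla\mathcal Hf$. By (10), $\mathcal N$ is symmetric, with $(\mathcal Nf,f)=\int_{\Omega_\gamma^+}|\nabla\mathcal Hf|^2$.

### 3.3 The system

Let $u=(\gamma,w)$, with
$$Y=H^{\rho_1}(\Sigma)\times H^{\rho_0}(\Sigma),\qquad X=H^{\rho_0}(\Sigma)\times H^{\rho_0-\ell}(\Sigma).$$
Place $\Omega$ in a large flat torus, and extend functions from $\Omega_*^+$ to it by a fixed Sobolev extension operator. Regard $m^\pm$ as one-forms. For a state $x$, define $z^\pm$ and $q$ through Lemma 4(a):
$$z^\pm=(\partial\Phi)^{-T}m^\pm+\nabla\varphi^\pm,\qquad \operatorname{div}z^\pm=\delta,\qquad n\cdot z^\pm=w,\tag{11}$$
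$$\Delta q=-\operatorname{tr}(\nabla z^+\nabla z^-),\qquad q|_\Gamma=0.$$
The constant $\delta$ is the same for both signs, by the divergence theorem. Next put
$$Z^\pm=(\partial\Phi)^{-1}(z^\pm-\partial_\gamma\Phi\,w),\qquad V^\pm=d\pi(z^\pm)|_\Gamma,$$
$$c=V^++V^-,\qquad b=\operatorname{sym}(V^+\otimes V^-),\qquad R=M(z^+,z^-)-n\cdot\nabla q .$$
Here $M=\nabla^2r-\bar\nabla\gamma\cdot\nabla d\pi$ is a symmetric bilinear form, and a smooth function of the point of $\Sigma$, of $\gamma$ and of $\bar\nabla\gamma$. The fields $Z^\pm$ are tangent to $\Gamma_*$.

With $\mathbb P$ the Leray projector of the flat torus, define
$$F=\big(w,\ -\mathcal N(\alpha^2\kappa+Q)-c\cdot\bar\nabla w-b:\bar\nabla^2\gamma+R\big),\qquad g^\pm=\mathbb P\big(z_i^\pm\,dz_i^\mp-m_i^\pm\,dZ_i^\mp\big).\tag{12}$$

**Lemma 5.** *We have $z^\pm,Z^\pm,g^\pm\in\mathcal S^s$ and $b,c,R\in\mathcal S^{s-1/2}$.*

**Proof.** The Leibniz rule gives two closure properties.

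- $\mathcal S^\nu$ is an algebra when $\nu>d/2$ and $\nu\ge\ell$.
- Suppose that a linear operator $H^\nu\to H^{\nu'}$ is smooth in $\gamma\in H^{\rho_1}$, and is also smooth in $\gamma\in H^{\rho_0}$ as an operator $H^{\nu-\ell}\to H^{\nu'-\ell}$. Then it maps $\mathcal S^\nu$ to $\mathcal S^{\nu'}$.

The second property applies to the solution operators of Lemma 4(a) with target $H^{s+1}$, because $s+1\le\rho_1+\frac12$ and $2\le s+1-\ell\le\rho_0+\frac12$. It applies to the traces, extensions and derivatives above. By (S1), it applies to multiplication by smooth functions of $\partial\Phi$ when $\nu\le s$, and by smooth functions of $(\gamma,\bar\nabla\gamma)$ when $\nu\le s-\frac12$.

Starting from $m^\pm\in\mathcal S^s$ and $w\in\mathcal S^{s-1/2}$, we obtain $z^\pm,Z^\pm\in\mathcal S^s$. Since $\mathcal S^{s-1}$ is an algebra, $q\in\mathcal S^{s+1}$. Hence $b,c,R\in\mathcal S^{s-1/2}$.

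Finally, $\mathbb P=\text{mean}+\operatorname{curl}(-\Delta)^{-1}\operatorname{curl}$ on the flat torus. For $f_1,f_2\in\mathcal S^s$ we have $\operatorname{curl}(f_1\,df_2)=\partial f_1\times\partial f_2\in\mathcal S^{s-1}$. So $g^\pm\in\mathcal S^s$. ∎

Put $\zeta^\pm=z_i^\pm\,d\Phi_i$. Given physical initial data, take $w(0)=n\cdot v_0$ and let $m^\pm(0)$ be the extension of $\zeta^\pm(0)$. Then (11) returns $v_0\pm h_0$, with $\delta=0$.

**Lemma 6.** *With these data, a solution of (3), (12) in $C_t\mathbf Y\cap C^1_t\mathbf X$ gives a solution of (1)–(2). Conversely, every solution with $\gamma\in C_tH^{\rho_1}$ and $z^\pm\in C_tH^s$ arises in this way for a short time.*

**Proof.** We first derive two identities, for any $\gamma\in C_tH^{\rho_1}$ and $z^\pm\in C_tH^s\cap C^1_tH^{s-\ell}$ with $n\cdot z^\pm=\dot\gamma=w$.

The function $D_\pm(r-\gamma\circ\pi)$ vanishes on the moving surface, and $D_\mp$ is tangent to that surface. Expanding $D_\mp D_\pm(r-\gamma\circ\pi)=0$ gives
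$$n\cdot D_\mp z^\pm=\dot w+c\cdot\bar\nabla w+b:\bar\nabla^2\gamma-M(z^+,z^-).\tag{13}$$
The product rule applies because the traces of $n$ and $z^\pm$ are bounded and $H^1$ in space-time.

Next, $\mathrm{Lie}_Zm=Z\cdot\partial m+m_i\,dZ_i$. The derivation $\partial_t+\mathrm{Lie}_{Z^\mp}$ commutes with $d$ and sends $\Phi_i$ to $z_i^\mp$. It therefore sends $\zeta^\pm$ to $(D_\mp z_i^\pm)\,d\Phi_i+z_i^\pm\,dz_i^\mp$. So if $m^\pm$ solves its equation in (3), then on $\Omega_*^+$
$$(\partial_t+\mathrm{Lie}_{Z^\mp})(\zeta^\pm-m^\pm)=(D_\mp z_i^\pm)\,d\Phi_i+\text{an exact form}.$$
Pull this back by the $C^1$ flow of $Z^\mp$, which preserves $\Omega_*^+$. Exact forms are closed in $L^2$, and $\zeta^\pm=m^\pm$ initially. We obtain a form of Kelvin's theorem:
$$\zeta^\pm-m^\pm\text{ is exact for all }t\iff D_\mp z^\pm\text{ is a gradient for all }t.\tag{14}$$

Now let $x$ solve (3). By Lemma 4, $z^\pm$ has the regularity assumed above. Put $p=q+\mathcal H(\alpha^2\kappa+Q)$. By (11) and (14), $D_\mp z^\pm+\nabla p$ is a gradient. Its divergence is the constant $\dot\delta$, and its normal component vanishes by (12) and (13). Hence $\dot\delta=0$ and this gradient vanishes. Since $\delta(0)=0$, (1) holds.

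Conversely, take a solution of (1)–(2). Taking the divergence in (1) gives $p=q+\mathcal H(\alpha^2\kappa+Q)\in C_tH^{s+1-\ell}$, so $z^\pm\in C^1_tH^{s-\ell}$. With these $z^\pm$ and $Z^\pm$, the equation for $m^\pm$ is a linear transport equation perturbed by an operator bounded on $H^s$. Solve it in $C_tH^s$ by (S3). Then (14) gives (11), and (13) gives $\dot u=F(x)$. ∎

## 4. Proof of Theorem 1

We verify (H1)–(H3) near the initial state. Put
$$X_i=H^{3i/2+1}(\Sigma)\times H^{3i/2-1/2}(\Sigma),\qquad\text{so that}\quad Y=X_k,\quad X=X_{k-1}.$$

**The operators.** Let $\rho\in\{s-\frac12,s+1\}$. By Lemma 4, the symmetric operators $\mathcal N$ and $\partial_\gamma Q$ map $H^\rho$ to $H^{\rho-1}$. Duality and interpolation give
$$\mathcal N,\ \partial_\gamma Q\in\mathcal L(H^\nu,H^{\nu-1})\quad\text{for }\tfrac12\le\nu\le\rho,\quad\text{smoothly in }(\gamma,j)\in H^\rho\times\mathcal J.\tag{15}$$
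For $\nu\ge\frac32$, the Neumann problem shows that $\mathcal N$ has the constants as kernel and the functions of mean zero as range. So it has index zero.

By (10), $\kappa$ is the $L^2(d\sigma)$-gradient of the area $\int|n|\,d\sigma$. Hence
$$\kappa'(\gamma)\xi=-\operatorname{div}_\Sigma(a\bar\nabla\xi)+a_0\xi ,$$
where $a\in H^s$ is the positive definite Hessian of $|n|$ with respect to $\bar\nabla\gamma$, and $a_0\in H^{s-1}$. Define the symmetric operator
$$L=-\operatorname{div}_\Sigma(a\bar\nabla\,\cdot\,)+\partial_\gamma Q+\mu,$$
with the constant $\mu$ so large that $(L\eta,\eta)\simeq\|\eta\|_1^2$. For $0\le\nu\le s-1$, the map $L:H^{\nu+2}\to H^\nu$ is injective, and by (S2) it is a compact perturbation of an isomorphism. So it is an isomorphism.

**Hypothesis (H1).** The map $F:\mathcal U\to X$ is smooth by Lemmas 4 and 5. Put $B=b:\bar\nabla^2$ and
$$\mathcal A(\xi,\eta)=\big(\eta,\ -\mathcal NL\xi-B\xi-c\cdot\bar\nabla\eta\big).$$
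For $1\le i\le k-1$, this maps $X_{i+1}$ to $X_i$. The terms containing $b$ and $c$ are compact, so it is Fredholm of index zero.

For $u'=(\xi,\eta)$, the remainder $\mathcal Cx'=F'(x)x'-\mathcal Au'$ has first component zero. Its second component is
$$-(\partial_\gamma\mathcal N\,\xi)(\kappa+Q)-\mathcal N\big((a_0-\mu)\xi+\partial_jQ\,j'\big)-(c'x')\cdot\bar\nabla w-(b'x'):\bar\nabla^2\gamma+R'x'.$$
Each term is bounded from $\mathbf X$ to $H^{s-2}$, smoothly in $x$. For the first two, use (15) with $\rho=s-\frac12$ and $\nu=s-1$. For the others, use Lemma 5 and (S1).

**The inner product for $k=2$.** On $X_1=H^{5/2}\times H^1$ define a symmetric bilinear form by
$$[u',u']_x=(L\eta,\eta)+(\mathcal NL\xi,L\xi)+(B\xi,L\xi)+\mu_1\|\xi\|_0^2 .$$
The trace theorem gives $(\mathcal NL\xi,L\xi)\ge C^{-1}\|\xi\|_{5/2}^2-C\|\xi\|_2^2$. Also $|(B\xi,L\xi)|\le C\|\xi\|_2^2$. By interpolation, this form is an equivalent inner product for a large constant $\mu_1$.

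For $u'\in X_2$, the terms containing $\mathcal N$ cancel exactly, by symmetry:
$$[\mathcal Au',u']_x=-(L\eta,c\cdot\bar\nabla\eta)+\tfrac12\big\{(B\eta,L\xi)-(B\xi,L\eta)\big\}+\mu_1(\xi,\eta).\tag{16}$$
We claim that (16) is bounded by $C(\|\eta\|_1^2+\|\xi\|_2^2)$.

Insert a partition of unity in the integrals. In coordinates, $L$ and $B$ equal $-a:\partial^2$ and $b:\partial^2$, up to operators bounded $H^1\to L^2$ and $H^2\to H^1$. Terms containing those operators obey the bound after at most one integration by parts. For the principal terms use the identities
$$2\eta_{12}\eta_3=\partial_1(\eta_2\eta_3)+\partial_2(\eta_1\eta_3)-\partial_3(\eta_1\eta_2),$$
$$\eta_{34}\xi_{12}-\eta_{12}\xi_{34}=\partial_3(\eta_4\xi_{12})-\partial_1(\eta_4\xi_{23})+\partial_4(\eta_1\xi_{23})-\partial_2(\eta_1\xi_{34}),$$
in which $1,\dots,4$ label arbitrary coordinate derivatives. The outer derivatives can be moved onto the coefficients, since $a,b,c\in H^{5/2}\subset C^1$. This proves the claim. The resulting expression is a bounded quadratic form on $X_1$ that depends smoothly on $x$.

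**Hypothesis (H3).** By the claim, $\lambda-\mathcal A$ is injective on $X_2$ for a large constant $\lambda$. Having index zero, it is an isomorphism $X_{i+1}\to X_i$ for $1\le i\le k-1$. Put
$$P=(\lambda-\mathcal A)^{k-2}:X\to X_1,\qquad\langle u',u'\rangle_x=[Pu',Pu']_x .$$
Since $P$ commutes with $\mathcal A$, we have $\langle\mathcal Au',u'\rangle_x=[\mathcal APu',Pu']_x$. So (H3) follows from the claim.

**Hypothesis (H2).** By Lemma 5, it suffices to show that the inner product is a smooth function of
$$(\gamma,j,b,c)\in H^{s-1/2}\times\mathcal J\times H^{s-2}\times H^{s-2}.$$
The factors of $P$ involve only $\mathcal A:X_{i+1}\to X_i$ with $1\le i\le k-2$. These are smooth by (15) with $\rho=s-\frac12$ and by (S1). The same argument handles $L$ and $\mathcal N$ in $[\cdot,\cdot]_x$. For the remaining term, $H^{1/2}(\Sigma)\subset L^4$ gives $|(B\xi,L\xi)|\le C\|b\|_0\|\xi\|_{5/2}^2$.

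**Conclusion.** Proposition 3 and Lemma 6 give existence and short-time uniqueness. Applying the latter at every time gives uniqueness on $[0,T]$. The maps from the data to $x(0)$, and from $x$ to $(\gamma,z^\pm)$, are continuous. This proves the assertions about $\Gamma$, $v$ and $h$.

Away from the wall, the assertions about $\hat h$ follow from Lemma 4(b). Near the wall, take $\chi$ as in the proof of that lemma. Then $(1-\chi)\psi$, extended by zero, solves a Dirichlet problem in the fixed domain $\Omega$, with data in $C_tH^{s-1}\times C_tH^{s+1/2}$ that depend continuously on the solution. Lemma 4(a), applied to the $H^{s+1}$ domain $\Omega$, finishes the proof. The topology of the plasma region was never used. ∎

## 5. Proof of Theorem 2

Now $\ell=1$, $s\ge\frac92$, and $\Sigma=\mathbb T^2$ with its flat metric. We make three changes in §3.

1. **Walls.** The elliptic problems in the plasma receive the conditions $z_3^\pm=\partial_3q=\partial_3\mathcal Hf=0$ on the top. Each region retracts onto a horizontal torus, and by Mayer–Vietoris their first Betti numbers sum to at most four. So both equal two, and $\hat h=\bar h+\nabla\psi$ with $\bar h\in\mathbb R^2$ determined by the mean of $J$. Here $\psi=j$ on the bottom and $n\cdot\nabla\psi=-n\cdot\bar h$ on $\Gamma$. We adjoin $\bar h$ and $t$ to the parameter $j$.

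2. **Moving coordinates.** Let $V_*$ be a smooth vector field on $\Sigma$, uniformly close to $d\pi(v_0)$. Replace $\pi$ by $\pi_t=\exp(-tV_*)\circ\pi$, so that $\Phi$ depends smoothly on $(t,\gamma)$. The boundary condition in (11) becomes $n\cdot z^\pm=w-V_*\cdot\bar\nabla\gamma$, and $V^\pm=d\pi_t(z^\pm)-V_*$. In $Z^\pm$, replace $\partial_\gamma\Phi\,w$ by $\partial_t\Phi+\partial_\gamma\Phi\,w$. In $M(z^+,z^-)$, use space-time Hessians evaluated on $(1,z^\pm)$.

3. **Normal derivative of $\Phi$.** Add to $\Phi$ a fixed linear lifting with trace zero and normal derivative $N-N_*$. Then $\partial_{N_*}\Phi=N$ on $\Gamma_*$, and $\Phi$ keeps its other properties.

The smoothness statements of Lemma 4, and Lemmas 5 and 6, hold with the same proofs. Symmetry is not needed here. Instead we compute the principal part of the vacuum term.

**Lemma 7.** *With $\hat V=d\pi_t(\hat h)|_\Gamma$, we have $\mathcal NQ+(\hat V\otimes\hat V):\bar\nabla^2\gamma\in\mathcal S^{s-1/2}$.*

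**Proof.** We have $\nabla Q=\hat h\cdot\nabla\hat h$. Differentiating $n\cdot\hat h=0$ along $\hat h$, as in (13), gives
$$n\cdot\nabla Q=(\hat V\otimes\hat V):\bar\nabla^2\gamma-M(\hat h,\hat h),$$
with the spatial Hessians in $M$. So it suffices to show that $\mathcal NQ+n\cdot\nabla Q$ is a smooth map $H^\rho\times\mathcal J\to H^{\rho-1}$ for $\rho=s\pm\frac12$.

Put $\nu=\rho-\frac12$ and $U=\mathcal HQ$. Near $\Gamma_*$ we have $U,Q\in H^\nu$ and $\Delta Q=|\nabla\hat h|^2\in H^{\nu-1}$. Work in the normal coordinates of $\Gamma_*$, and let a tilde denote reflection across $\Gamma_*$. By change 3, this reflection preserves the pulled-back metric at points of $\Gamma_*$. Hence
$$\tilde\Delta-\Delta=\beta^{il}\partial_i\partial_l+\beta^i\partial_i,\qquad\beta^{il}\in H^\nu,\quad\beta^{il}|_{\Gamma_*}=0,\quad\beta^i\in H^{\nu-1}.$$

The function $\beta^{il}\partial_lU$ has zero trace. Its Laplacian lies in $H^{\nu-2}$, because $\Delta\partial_lU=[\Delta,\partial_l]U\in H^{\nu-2}$. After a cutoff, the Dirichlet problem gives $\beta^{il}\partial_lU\in H^\nu$ near $\Gamma_*$. Differentiating, $\beta^{il}\partial_i\partial_lU\in H^{\nu-1}$, and so $\Delta\tilde U\in H^{\nu-1}$.

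Thus $\tilde U-Q$ has zero trace and Laplacian in $H^{\nu-1}$. The Dirichlet problem on the vacuum side gives $\tilde U-Q\in H^{\nu+1}$ near $\Gamma_*$. Therefore
$$\mathcal NQ+n\cdot\nabla Q=-n\cdot\nabla(\tilde U-Q)\in H^{\rho-1}.$$
Each step is a fixed linear operation, a product, or a Dirichlet solution operator as in Lemma 4(a). So the dependence is smooth. ∎

By Lemmas 5 and 7,
$$F=\big(w,\ e:\bar\nabla^2\gamma-c\cdot\bar\nabla w+R_1\big),\qquad e,c,R_1\in\mathcal S^{s-1/2},$$
where
$$e=\hat V\otimes\hat V-b=\hat V\otimes\hat V+d\pi_t(h)\otimes d\pi_t(h)-\tfrac14c\otimes c .$$
Initially $\hat V$ and $d\pi(h)$ are everywhere independent, and $c$ is as small as we like by the choice of $V_*$. So $e$ is positive definite near the initial state.

Put $\mathcal A(\xi,\eta)=(\eta,\ e:\bar\nabla^2\xi-c\cdot\bar\nabla\eta)$. This operator is triangular, and $e:\bar\nabla^2$ has index zero by (S2). With (S1), this gives (H1).

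For $\nu=s-\frac32$, set
$$\langle u',u'\rangle_x=\|\eta\|_\nu^2+(e\bar\nabla\Lambda^\nu\xi,\bar\nabla\Lambda^\nu\xi)+\|\xi\|_\nu^2 .$$
Hypothesis (H2) holds because $H^{s-3/2}\subset L^\infty$. One integration by parts gives
$$\langle\mathcal Au',u'\rangle_x=\big([\Lambda^\nu,e]:\bar\nabla^2\xi-\operatorname{div}e\cdot\bar\nabla\Lambda^\nu\xi,\ \Lambda^\nu\eta\big)-(c\cdot\bar\nabla\eta,\eta)_\nu+(\xi,\eta)_\nu ,$$
so (H3) follows from (S3). Proposition 3 and Lemma 6 now prove Theorem 2, as at the end of §4. ∎
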